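# Prescribing T-curvature at resonance: the role of umbilic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the prescribed $T$-curvature problem on a compact four-manifold with boundary, when the total curvature is $4\pi^2k$ and the linear problem has only constants in its kernel. We prove that if the boundary has fewer than $k$ umbilic points, then every smooth positive function can be prescribed. This condition holds on an open dense set of resonant metrics, and it is necessary and sufficient for a priori bounds that are locally uniform in the prescribed function. For general boundaries we prove a degree formula in which only umbilic configurations appear.

## 1. Introduction

Let $(M,g)$ be a smooth compact connected Riemannian four-manifold with nonempty boundary $N$. After a conformal change we assume that $N$ is minimal. Let $t$ be the distance to $N$, and let $L=-\frac12\partial_tg$ be the second fundamental form. A point of $N$ is *umbilic* if $L$ vanishes there. Hats refer to the induced metric $\hat g$, whose distance is $d$.

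The Paneitz and Chang–Qing operators and curvatures [CQ, Ca] are, for functions with $\partial_tu|_N=0$,

$$P^4=\Delta^2-\operatorname{div}\big((\tfrac23Rg-2\mathrm{Ric})\nabla\big),\qquad Q=-\tfrac1{12}(\Delta R-R^2+3|\mathrm{Ric}|^2),$$

$$P^3u=\tfrac12\partial_t\Delta u+\langle L,\hat\nabla^2u\rangle,\qquad T=-\tfrac1{12}\partial_tR-R_{atbt}L^{ab}-\tfrac13\operatorname{tr}L^3 .$$

Let $K>0$ be smooth on $N$. The metric $e^{2u}g$ has zero $Q$-curvature, minimal boundary and $T$-curvature $K$ exactly when

$$P^4u+2Q=0\ \text{ in }M,\qquad P^3u+T=Ke^{3u},\quad \partial_tu=0\ \text{ on }N. \tag{1.1}$$

The number $\kappa=\int_MQ+\int_NT$ is conformally invariant. So is the symmetric form $E(u,w)=\int_MwP^4u+2\int_NwP^3u$ on functions with zero normal derivative. We call $g$ **$k$-resonant** if $\ker E=\mathbb R$ and $\kappa=4\pi^2k$, where $k$ is a positive integer.

### Previous results

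Assume $\ker E=\mathbb R$. Chang and Qing [CQ] proved existence for $E\ge0$ and $\kappa<4\pi^2$. Ndiaye [N1] treated the whole nonresonant range.

The best resonant results known to us are those of Ndiaye [N2]. They require that a reduced function $\mathcal F_K$ of $k$ boundary points be Morse, and that a second function $\mathcal L_K$ be nonzero at its critical points. They also require an index-counting, Morse-theoretic or cohomological condition on those critical points. Ho, Ndiaye, Sun and Wang [HNSW] reproved the criterion for the ball by a flow. Recent results for the resonant $Q$-curvature equation on closed manifolds [AN] have hypotheses of the same kind. On the ball, the Kazdan–Warner identity shows that some condition on $K$ is necessary.

### New results

**Theorem A.** *Let $g$ be $k$-resonant.*

1. *If $N$ has fewer than $k$ umbilic points, then (1.1) has a solution for every smooth $K>0$.*
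2. *The following property holds if and only if $N$ has fewer than $k$ umbilic points: whenever $K$ ranges over a compact set of positive functions in $C^\infty(N)$, the solutions of (1.1) form a compact subset of $C^\infty(M)$.*

There is no nondegeneracy or topological hypothesis, and $E$ may have negative eigenvalues. The geometric hypothesis is generic within the resonant class.

**Proposition B.** *Metrics without umbilic boundary points are $C^\infty$-open and dense among the $k$-resonant metrics on $M$.*

To treat general boundaries, we rewrite (1.1). For $f\in C^\infty(N)$ with average $\bar f$, the Fredholm alternative gives a unique $u_f$ with

$$P^4u_f=0,\qquad P^3u_f=f-\bar f,\qquad \partial_tu_f|_N=0,\qquad \textstyle\int_Nu_f=0.$$

Put $Gf=12\pi^2u_f|_N$, and let $G(x,y)$ be the symmetric kernel of this operator. Let $u_*$ solve (1.1) with $Ke^{3u}$ replaced by $\kappa/|N|$, and put $h=Ke^{3u_*}$. The substitution $f=Ke^{3u}/4\pi^2$ makes (1.1) equivalent to

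$$v=Gf,\qquad f=e^she^v,\qquad \int_Nf=\rho, \tag{1.2}$$

where $\rho=\kappa/4\pi^2$ and the unknown is $(v,s)\in C(N)\times\mathbb R$. The inverse substitution is $u=u_*+4\pi^2u_f+\frac13(s+\log4\pi^2)$. By elliptic regularity, solutions are smooth, and bounds on $(v,s)$ give $C^\infty$ bounds on $u$.

When the solution set of (1.2) is compact, let $D(\rho)$ be the Leray–Schauder degree of $(v,s)\mapsto(v-Gf,\int f-\rho)$ on a large ball.

By Lemma 2.1 below, $H=G+6\log d$ is continuous near the diagonal and $\tau(x)=H(x,x)$ is smooth. Let $\mathcal C_k$ be the manifold of unordered configurations $A=\{a_1,\dots,a_k\}$ of distinct points of $N$. Define

$$\mathcal F(A)=\sum_i\big(\log h+\tfrac12\tau\big)(a_i)+\sum_{i<j}G(a_i,a_j),\qquad \Psi_i=\log h+H(\cdot,a_i)+\sum_{j\ne i}G(\cdot,a_j).$$

The same lemma shows that the mean of $\Psi_i(\exp_{a_i}z)$ over $|z|=r$ has the form

$$\Psi_i(a_i)+\frac{r^2}6\Big(|L(a_i)|^2\log\frac1r+\frac{\hat R(a_i)}4+\ell_i(A)\Big)+o(r^2). \tag{1.3}$$

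This defines continuous functions $\ell_i$. Set $\ell(A)=\sum_ie^{2\Psi_i(a_i)/3}\ell_i(A)$. Call $A$ umbilic if all its points are umbilic.

**Theorem C.** *Let $g$ be $k$-resonant and let $K>0$ be smooth. Suppose that each umbilic critical point $A$ of $\mathcal F$ satisfies one of the following:*

- *(i) $\ell(A)>0$;*
- *(ii) $\ell(A)<0$, and $\sum_{a\in A'}|L(a)|\le C|\nabla\mathcal F(A')|$ for all $A'$ near $A$.*

*Then the solution set of (1.1) is compact. The critical points of type (ii) form a compact, relatively open subset $Z$ of the critical set, and*

$$D(k)=1+\deg(\nabla\mathcal F,Z),$$

*where the last term is the total index of $\nabla\mathcal F$ in an isolating neighbourhood of $Z$. If $D(k)\neq0$, then (1.1) has a solution.*

The inequality in (ii) is automatic if $A$ is nondegenerate or if $L\equiv0$. Nothing is assumed at non-umbilic critical points.

**Corollary D.** *If $g$ is $k$-resonant and the umbilic set has measure zero in $N$, then (1.1) is solvable for an open dense set of positive $K\in C^\infty(N)$.*

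The functions $\mathcal F$ and $\ell$ correspond to $\mathcal F_K$ and $\mathcal L_K$ in [N2]. The arXiv version of that paper takes the regular part of the Green function to be $C^{3,\beta}$. Expansion (1.3) shows that this fails at every non-umbilic point, and the logarithm in (1.3) is the source of Theorem A. We use no result from [N2].

For $L\equiv0$, Theorem C extends the index-counting criterion of [N2], with configurations counted unordered, to non-Morse $\mathcal F$. We do not reprove the finer Morse-theoretic criteria of [N2], which can apply when $D(k)=0$.

**Sources of ideas.** The scheme of mass expansion followed by degree counting is due to Chen and Lin [CL]. The trace-free second fundamental form plays an analogous role in the boundary Yamabe problem [Ma, Al]. Fixed-constant degrees, kernel homotopies and product formulas, used in Section 5, also appear for Toda systems in [HWZ]. We use the standard properties of the fixed point index [GD].

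## 2. The Green kernel

Write $\langle\cdot\rangle$ for the average over $S^2$. In any chart, with $z=y-x$, Taylor's formula gives $d^2(x,y)=\gamma_{ij}(x,z)z^iz^j$, where $\gamma_{ij}$ is smooth and $\gamma_{ij}(x,0)=\hat g_{ij}(x)$. In normal coordinates,

$$\gamma_{ij}=\delta_{ij}-\tfrac13\widehat{\mathrm{Rm}}(x,e_i,e_j,x)+O\big((|x|+|z|)^3\big),\qquad J:=\sqrt{\det\hat g}=1-\tfrac16\widehat{\mathrm{Ric}}(x,x)+O(|x|^3). \tag{2.1}$$

**Lemma 2.1.** *The kernel $G$ is smooth off the diagonal. Near the diagonal,*

$$G=-6\log d+\tfrac12(\tau(x)+\tau(y))+\mathcal E,\qquad \tau\in C^\infty(N).$$

*In normal coordinates at $a\in N$,*

$$\mathcal E=b_1(x,z)+b_2(x,z)+p(x,z)\log|z|+\mathcal R(x,z). \tag{2.2}$$

*Here $b_j$ is smooth for $z\ne0$ and positively homogeneous of degree $j$ in $z$, $b_1$ is even in $z$, $p$ is a quadratic form in $z$, and $|\partial_x^\mu\partial_z^\nu\mathcal R|\le C|z|^{5/2-|\nu|}$. The coefficients depend smoothly on $a$ and the frame, and the bounds are uniform. For a universal constant $c$,*

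$$b_1(0,z)=c\,\frac{L_a(z,z)}{|z|},\qquad \langle p(0,\cdot)\rangle=-\frac16|L(a)|^2. \tag{2.3}$$

**Proof.** *Step 1: the form of the expansion.* The boundary problem $(P^4;\partial_t,P^3)$ is elliptic. The standard parametrix construction [BdM] in Fermi coordinates gives a Poisson symbol with leading term $|\xi|^{-3}(1+t|\xi|)e^{-t|\xi|}$. Each later term is the decaying solution of an ordinary differential equation with operator $(\partial_t^2-|\xi|^2)^2$, with data determined by the earlier terms.

Setting $t=0$ shows that $G/12\pi^2$ is a classical pseudodifferential operator, with symbol

$$q\sim|\xi|_{\hat g}^{-3}+q_{-4}+q_{-5}+\cdots.$$

By the recursion, $q_{-3-j}(0,\cdot)$ is a universal $O(3)$-equivariant polynomial in the derivatives of $g$ at $a$, and each monomial contains $j$ derivatives in total.

The kernel of a classical operator of order $-3$ in dimension three is an asymptotic sum over $j\ge0$ of homogeneous functions of degree $j$ in $z$ and homogeneous polynomials of degree $j$ times $\log|z|$. The expansion may be differentiated [Ta, Ch. 7].

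The principal symbol gives the degree-zero term $-6\log|z|_{\hat g(x)}+\tau(x)$. Subtract $-6\log d+\frac12(\tau(x)+\tau(y))$. What remains starts in degree one and is invariant under $(x,z)\mapsto(x+z,-z)$. Its degree-one part is therefore even in $z$, and so contains no logarithm. This proves (2.2).

*Step 2: invariant theory.* The function $b_1(0,\cdot)$ is determined linearly by $q_{-4}(0,\cdot)$. It is thus linear and equivariant in the trace-free tensor $L$, which gives the first formula in (2.3).

Now $G(0,z)J(z)$ equals $12\pi^2(2\pi)^{-3}\int e^{-iz\cdot\xi}q(0,\xi)\,d\xi$ modulo smooth functions. The logarithm contributed by $q_{-5}$ comes from integrating $-\frac12(z\cdot\xi)^2q_{-5}$ over $1<|\xi|<1/|z|$. Hence

$$p(0,z)=3\big\langle(z\cdot\omega)^2q_{-5}(0,\omega)\big\rangle_\omega-\widehat{\mathrm{Ric}}(z,z),\qquad \langle p\rangle=\langle q_{-5}\rangle-\tfrac13\hat R .$$

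The tensors with two derivatives are $\widehat{\mathrm{Rm}}$, $R_{atbt}$, $\hat\nabla L$ and $L\otimes L$. By $O(3)$-invariance,

$$\langle p\rangle=c_1\hat R+c_2\mathrm{Ric}_{tt}+c_3|L|^2$$

with universal constants.

Replace $g$ by $e^{2\sigma}g$, where $\partial_t\sigma|_N=0$, $\sigma(a)=0$ and $d\sigma(a)=0$. Since $E$ is unchanged, $G$ changes by a smooth function of the form $\psi(x)+\psi(y)$. So $p(0,\cdot)$ is unchanged, as is $L(a)$. However, $\hat R$ and $\mathrm{Ric}_{tt}$ change at $a$ by $-4\hat\Delta\sigma$ and $-\hat\Delta\sigma-3\sigma_{tt}$, and these two numbers can be prescribed freely. Thus $c_1=c_2=0$.

*Step 3: the constant $c_3$.* Since the symbol is local, we may compute it for

$$g=dt^2+\sum_ie^{-2\lambda_it}dx_i^2,\qquad \sum_i\lambda_i=0.$$

Here $L=\operatorname{diag}(\lambda_i)$, $\hat R=0$ and $\mathrm{Ric}=-|L|^2dt^2$. For $|\xi|=1$, put $\alpha=L(\xi,\xi)$, $\beta=|L\xi|^2$ and

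$$\mu(t)=\sum_ie^{2\lambda_it}\xi_i^2=1+2\alpha t+2\beta t^2+\cdots.$$

For $u=\varphi(t)e^{ix\cdot\xi}$, the equation $P^4u=0$ reads

$$w=\varphi''-\mu\varphi,\qquad w''-\mu w=|L|^2\big(\tfrac43\varphi''+\tfrac23\mu\varphi\big).$$

With $\varphi(0)=1$ and $\varphi'(0)=0$, we have $1/q=\frac12w'(0)-\alpha$. By scaling, the symbol expansion is the formal expansion in powers of $L$, with decaying coefficients. The terms of orders zero and one are

$$\varphi_0=(1+t)e^{-t},\quad w_0=-2e^{-t},\quad \varphi_1=-\tfrac\alpha2(t^3+3t^2)e^{-t},\quad w_1=\alpha(t^2+t-3)e^{-t}.$$

At order two, $w_2''-w_2=Y_1e^{-t}$ and $\varphi_2''-\varphi_2=w_2+Y_2e^{-t}$, where

$$Y_1=2\alpha^2(t^3+t^2-3t)-4\beta t^2+|L|^2(2t-\tfrac23),\qquad Y_2=-\alpha^2(t^4+3t^3)+2\beta(t^2+t^3).$$

Multiply the first equation by $\varphi_0$ and the second by $e^{-t}$, and integrate by parts using $\varphi_2(0)=\varphi_2'(0)=0$. This gives

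$$w_2'(0)=\int_0^\infty\big(2Y_2-(1+t)Y_1\big)e^{-2t}dt=-\tfrac{17}4\alpha^2+5\beta-\tfrac12|L|^2 .$$

Hence $1/q=1+\alpha+\big(-\frac{17}8\alpha^2+\frac52\beta-\frac14|L|^2\big)+\cdots$, and

$$q_{-5}=\tfrac{25}8\alpha^2-\tfrac52\beta+\tfrac14|L|^2.$$

Since $\langle\alpha^2\rangle=\frac2{15}|L|^2$ and $\langle\beta\rangle=\frac13|L|^2$, we obtain $c_3=\frac5{12}-\frac56+\frac14=-\frac16$. ∎

Put $\phi_i=\log h+\frac12\tau+\sum_{j\ne i}G(\cdot,a_j)$. Then $\nabla_{a_i}\mathcal F=\nabla\phi_i(a_i)$. The lemma gives (1.3), with

$$\ell_i(A)=\hat\Delta\phi_i(a_i)+6\langle b_2(0,\cdot)\rangle-\tfrac14\hat R(a_i). \tag{2.4}$$

## 3. Concentration for logarithmic kernels

We will deform $G$ through nonsymmetric kernels, so we work in a larger class. For a vector field $X$, write $\mathbf X=X_x+X_y$ for its action on both variables.

A **system** on a closed three-manifold $N$ consists of a metric, a smooth weight $h\ge0$ with $h\not\equiv0$, and a kernel

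$$\Gamma=\Gamma_0+S,\qquad \Gamma_0=-6\zeta\log d+\mathcal E .$$

Here $\zeta$ is a symmetric cutoff supported near the diagonal and equal to one in a smaller neighbourhood of it. The kernel $S$ is smooth. The kernel $\mathcal E$ is symmetric, Lipschitz and smooth off the diagonal, and it satisfies $|\mathbf X\mathcal E|\le C\|X\|_{C^1}d$.

By Lemma 2.1, $G$ is such a kernel, with $S=\frac12(\tau(x)+\tau(y))$. Convergence of systems means smooth convergence of the data, locally off the diagonal for $\mathcal E$, with uniform constants.

On configurations in $\{h>0\}$ define the one-form $V=(V_i)$ by

$$V_i(A)=d_x\Big[\log h(x)+S(x,a_i)+\sum_{j\ne i}\Gamma(x,a_j)\Big]_{x=a_i}.$$

For $\Gamma=G$ we have $V=d\mathcal F$. Write $\delta_A=\sum_i\delta_{a_i}$.

The map $\mathcal T_sv=\Gamma(e^she^v)$ is completely continuous on $C(N)$. For a fixed point $v$, the function $f=e^she^v$ is $C^1$, and we call $\int f$ its *mass*. Let $X$ be supported in $\{h>0\}$. Expanding $\int\operatorname{div}(fX)=0$ and symmetrizing, as in the weak vorticity formulation [Sc], gives

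$$\int(\operatorname{div}X+X\log h)f+\iint\big(X_xS+\tfrac12\mathbf X\Gamma_0\big)f(x)f(y)=0. \tag{3.1}$$

The function $\mathbf X\Gamma_0$ is bounded by $C\|X\|_{C^1}$.

**Lemma 3.1.** *Take a convergent sequence of systems and fixed points $v_n=\mathcal T_{s_n}v_n$ of bounded mass, with $f_n\rightharpoonup\mu$.*

- *(a) We have $v_n\ge-C$ and $s_n\le C$. The sequence $v_n$ is bounded near each point $a$ with $\mu(\{a\})<\frac12$.*
- *(b) If $h(a)>0$ and $\mu(\{a\})>0$, then $\mu(\{a\})=1$ and $s_n\to-\infty$.*
- *(c) If $\mu=\delta_A$ and $h>0$ on $A$, then $V(A)=0$.*

**Proof.** (a) The first two bounds follow from $\Gamma\ge-C$ and the mass bound. For the third we follow [BM]. Choose a ball $B$ about $a$ with $\int_Bf_n\le m<\frac12$, and choose $q>1$ with $6qm<3$. On a smaller ball, Jensen's inequality gives

$$e^{qv_n(x)}\le C\int_Bd(x,y)^{-6qm}\frac{f_n(y)}{\int_Bf_n}\,dy.$$

So $f_n$ is bounded in $L^q$ near $a$. Hölder's inequality then bounds $v_n$ on a still smaller ball.

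(b) In coordinates at $a$, take $X=\chi(x/r)x$, where $\chi=1$ on $B_1$ and $\chi$ is supported in $B_2$. On $B_r$ we have $\operatorname{div}X=3+O(r)$, and on $B_r\times B_r$ we have $\mathbf X\Gamma_0=-6+O(r)$. Everywhere $|\mathbf X\Gamma_0|\le C\min(1,r/d)$, and this function vanishes unless $x$ or $y$ lies in $B_{2r}$. With $m_n=\int_{B_r}f_n$, identity (3.1) yields

$$|3m_n-3m_n^2|\le C\sqrt r+C\int_{B_{\sqrt r}\setminus B_r}f_n .$$

Letting $n\to\infty$ and then $r\to0$ gives $\mu(\{a\})=\mu(\{a\})^2$.

It follows that $\liminf v_n\ge-6\log d(\cdot,a)-C$ near $a$. By Fatou's lemma $\int h_ne^{v_n}\to\infty$, so $s_n\to-\infty$.

(c) Take $X$ supported near $a_i$, and constant near $a_i$ in normal coordinates for the limit metric. Then $\operatorname{div}X(a_i)=0$ in the limit, and $|\mathbf X\Gamma_0|\le Cr+o(1)$ on $B_r\times B_r$. So (3.1) converges to $V_i(A)(X)=0$. ∎

For $h>0$ we obtain the following **alternative**. Any sequence of fixed points with masses in a compact subset of $(0,\infty)$ has a subsequence of one of two kinds. Either $(v_n,s_n)$ converges, or

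$$s_n\to-\infty,\qquad f_n\rightharpoonup\delta_A,\qquad V(A)=0,\qquad f_n=O(e^{s_n})\ \text{ locally off }A. \tag{3.2}$$

In the second case the masses tend to the integer $|A|$.

For $h>0$, the zero set of $V$ in $\mathcal C_k$ is compact, locally uniformly in $h$. Indeed, suppose that exactly $j\ge2$ points of a sequence of zeros tend to $a$. Take $X=x$ near $a$, vanishing near the other limit points. Then $0=\sum_iV_i(X)\to-6\binom j2$, which is absurd.

## 4. The mass of a concentrating solution

Let $U(z)=\frac4{\pi^2}(1+|z|^2)^{-3}$ on $\mathbb R^3$. Then $\int U=1$, $\int z_iz_jU=\delta_{ij}$ and $\int U\log|z|=0$. Put

$$\mathcal BF(z)=-6\int\frac{z-y}{|z-y|^2}F(y)\,dy,\qquad\text{so that}\qquad \|\mathcal BF\|_\infty\le C(\|F\|_1+\|F\|_\infty).$$

We use Xu's classification [Xu, Theorem 1.2]: the positive integrable $C^1$ solutions of

$$\log F(z)=6\int\log\frac{|y|}{|z-y|}F(y)\,dy+\text{const}$$

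are the functions $\lambda^3U(\lambda(z-z_0))$. In particular, $\nabla\log U=\mathcal BU$.

**Lemma 4.1.**

- *(a) If $\phi\in C^1$ is Lipschitz, $\nabla\phi=\mathcal B(U\phi)$, $\phi(0)=0$ and $\nabla\phi(0)=0$, then $\phi=0$.*
- *(b) $I:=\iint\frac{|x\wedge y|^2}{|x-y|^2}U(x)U(y)=\frac12$.*

**Proof.** (a) We have $\phi=\text{const}-6\log|\cdot|*(U\phi)$. Stereographic projection identifies $U\,dz$ with normalized measure on $S^3$. Then $\phi\in L^2(S^3)$ and

$$\phi=\mathcal K\phi+m\log U+\text{const},\qquad m=\int U\phi,$$

where $\mathcal K$ has kernel $-6\log|\omega-\omega'|$. On spherical harmonics of degree $l\ge1$, its eigenvalue is $6/(l(l+1)(l+2))$. This follows from the Funk–Hecke formula and $-\log(2\sin\frac\theta2)=\sum n^{-1}\cos n\theta$.

Pair the equation with $\omega_4=(|z|^2-1)/(|z|^2+1)$. Since $\log U$ is strictly decreasing in $\omega_4$, we get $m=0$. Thus $\phi$ is a spherical harmonic of degree one, and the conditions at the origin force $\phi=0$.

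(b) Use $\int\operatorname{div}(|x|^2xU)=0$, the equation $\nabla\log U=\mathcal BU$, and the identity

$$\frac{(|x|^2x-|y|^2y)\cdot(x-y)}{|x-y|^2}=|x|^2+|y|^2+x\cdot y-2\frac{|x\wedge y|^2}{|x-y|^2}.$$

After symmetrization these give $15=3(6-2I)$. ∎

**Proposition 4.2.** *Let $h_n\to h>0$ smoothly. Suppose that solutions of (1.2) with data $h_n,\rho_n$ satisfy $f_n\rightharpoonup\delta_A$, where $A\in\mathcal C_k$. Then there are configurations $A_n=\{a_{i,n}\}\to A$ and scales $\epsilon_i=\epsilon_{i,n}\to0$ such that*

$$\epsilon_i^3=\big(\tfrac{\pi^2}4+o(1)\big)e^{s_n+\Psi_i(a_i)},\qquad |\nabla\mathcal F_{h_n}(A_n)|=O(\epsilon_1), \tag{4.1}$$

$$3(\rho_n-k)=\sum_i\epsilon_i^2\Big[|L(a_{i,n})|^2\log\frac1{\epsilon_i}+O(|L(a_{i,n})|)+\ell_i(A)+o(1)\Big]. \tag{4.2}$$

**Proof.** Fix a small $r$ so that the balls $B_{3r}(a_i)$ are disjoint. Let $a_{i,n}$ maximize $f_n$ on $\bar B_{2r}(a_i)$, and define $\epsilon_i$ by $f_n(a_{i,n})=U(0)\epsilon_i^{-3}$. By (3.2), $a_{i,n}\to a_i$ and $\epsilon_i\to0$.

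Fix $i$ and suppress indices. In normal coordinates at $a_{i,n}$, put $B=B_r(0)$ and $\tilde f=Jf$. Let $F(z)=\epsilon^3\tilde f(\epsilon z)$ on $B/\epsilon$, extended by zero. Then

$$F\le C,\qquad F(0)=U(0),\qquad \nabla F(0)=0,\qquad \textstyle\int F\to1.$$

*Step 1: convergence and decay.* By (2.1) and (2.2), the function $G+6\log|x-y|$ is bounded on $B\times B$, and its $x$-gradient is at most $C+C\min(|x|,|y|)^2/|x-y|$. The potential of $f|_{N\setminus B}$ has bounded gradient on $B$. Hence, on $B/\epsilon$,

$$\nabla\log F=\mathcal BF+O(\epsilon)+O(\epsilon^2)\int\frac{\min(|z|,|y|)^2}{|z-y|}F(y)\,dy, \tag{4.3}$$

$$\log F(z)=6\int\log\frac{|y|}{|z-y|}F(y)\,dy+O(1). \tag{4.4}$$

By (4.3), subsequences of $F$ converge locally uniformly to positive integrable solutions of $\nabla\log F_\infty=\mathcal BF_\infty$. Each limit has its maximum $U(0)$ at the origin. Xu's theorem gives $F\to U$.

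Given a small $\delta>0$, choose $R$ so that $\int_{B_R}F\ge1-\delta$ and $\int_{|y|>R}F\le\delta$ for large $n$. Let $|z|\ge2R$. For $|y|\le R$, the logarithm in (4.4) is at most $\log(2R/|z|)$. For all $y$, it is at most $\log(1+|z|)+\log^+(1/|z-y|)$. Since $F\le C$, we obtain $\log F(z)\le-(6-12\delta)\log|z|+C$. Thus

$$F(z)\le C(1+|z|)^{-11/2}. \tag{4.5}$$

*Step 2: a Lipschitz error bound.* We use the usual linearization argument (compare [CL, N2]). Put $w=\log(F/U)$. By (4.3) and (4.5),

$$\nabla w=\mathcal B\big((F-U)1_{B/\epsilon}\big)+O(\epsilon).$$

Let $\Lambda=\sup_{B/\epsilon}|\nabla w|$, and suppose that $\Lambda/\epsilon\to\infty$ along a subsequence. After passing to a further subsequence, $w/\Lambda\to\phi$ locally uniformly, with $\phi$ Lipschitz. On $B/\epsilon$,

$$|F-U|/\Lambda\le\max(F,U)\,|w|/\Lambda\le C(1+|z|)^{-9/2}.$$

So $(F-U)1_{B/\epsilon}/\Lambda\to U\phi$ in $L^1\cap L^\infty$. Therefore $\nabla w/\Lambda-\mathcal B(U\phi)\to0$ uniformly on $B/\epsilon$. It follows that $\phi$ satisfies the hypotheses of Lemma 4.1(a) and that $\sup|\nabla\phi|=1$, a contradiction.

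Hence $\Lambda=O(\epsilon)$. With $U_\epsilon(x)=\epsilon^{-3}U(x/\epsilon)$, this gives

$$\tilde f=U_\epsilon\,(1+O(|x|))\ \text{ on }B,\qquad m:=\int_B\tilde f=1+O(\epsilon). \tag{4.6}$$

Evaluating (1.2) at the centre gives $\log(U(0)\epsilon^{-3})=s+\Psi_i(a_i)-6\log\epsilon+o(1)$. This is the first part of (4.1). In particular the scales are comparable, and $f=O(\epsilon^3)$ outside the balls of radius $r/2$.

*Step 3: the Pohozaev identities.* Apply (3.1) to a cutoff of a vector field $Y$, where $Y$ is constant or $Y=x$. All integrands are bounded multiples of $f$ or $f\otimes f$, so the cutoff contributes $O(\epsilon^3)$. With Euclidean divergence and $\Gamma_0=-6\log d+\mathcal E$, we get

$$\int_B(\operatorname{div}Y+Y\cdot\nabla\Phi)\tilde f+\frac12\iint_{B\times B}\mathbf Y\Gamma_0\,\tilde f(x)\tilde f(y)=O(\epsilon^3), \tag{4.7}$$

where

$$\Phi=\log(Jh_n)+\frac m2\tau+\sum_{j\ne i}\int_{B_r(a_{j,n})}G(\cdot,y)f(y).$$

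By (4.6), $\Phi=\log J+\phi_{i,n}+O(\epsilon)$ in $C^3(B)$, where $\phi_{i,n}$ is $\phi_i$ formed with $h_n$ and $A_n$. We also use $\int_B|x|^\nu U_\epsilon=O(\epsilon^\nu)$ for $0\le\nu<3$.

For constant $Y$, (2.1) and (2.2) give $\mathbf Y\Gamma_0=O(|x|+|y|)$. So (4.7) gives $\nabla\Phi(0)=O(\epsilon)$, which completes (4.1).

Now take $Y=x$. By (4.6), $\int_Bx\tilde f=O(\epsilon^2)$. Also $\Delta\log J(0)=-\hat R/3$. The first integral in (4.7) is therefore

$$3m+\epsilon^2\big(\hat\Delta\phi_i(a_i)-\tfrac13\hat R(a_i)+o(1)\big). \tag{4.8}$$

In the variables $(x,z)=(x,y-x)$, we have $\mathbf Y=x\cdot\nabla_x+z\cdot\nabla_z$. Hence

$$\begin{aligned}\mathbf Y\Gamma_0={}&-6+b_1(0,z)+2\frac{\widehat{\mathrm{Rm}}(x,z,z,x)}{|z|^2}+2x\cdot\nabla_xb_1(0,z)\\&+2b_2(0,z)+p(0,z)(2\log|z|+1)+O\big((|x|+|y|)^{5/2}\big).\end{aligned}$$

Since $L$ is trace-free, $b_1(0,z)$ integrates to zero against $U_\epsilon\otimes U_\epsilon$ on $B\times B$. By (2.3) and (4.6), its integral against $\tilde f\otimes\tilde f$ is $O(|L|\epsilon^2)$, where $L=L(a_{i,n})$.

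In the subsequent terms we may replace $\tilde f$ by $U_\epsilon$, and $B$ by $\mathbb R^3$, at a cost $o(\epsilon^2)$. We then average over the diagonal action of $O(3)$ on $(x,y)$:

- $\widehat{\mathrm{Rm}}(x,z,z,x)$ becomes $\frac16\hat R\,|x\wedge y|^2$;
- $x\cdot\nabla_xb_1$ becomes zero, because $b_1$ is even in $z$;
- $b_2$ becomes $\langle b_2\rangle|z|^2$;
- $p$ becomes $-\frac16|L|^2|z|^2$.

Using $\iint|x-y|^2U(x)U(y)=6$ and Lemma 4.1(b), the second term of (4.7) equals

$$-3m^2+\epsilon^2\Big(\tfrac1{12}\hat R+6\langle b_2\rangle+|L|^2\log\frac1\epsilon+O(|L|)+o(1)\Big). \tag{4.9}$$

Add (4.8) and (4.9), use (2.4), divide by $m=1+O(\epsilon)$, and sum over $i$. The mass outside the balls is $O(\epsilon^3)$, so we obtain (4.2). ∎

**Corollary 4.3.** *In Proposition 4.2, the following hold for large $n$.*

- *If $A$ is not umbilic, or if $\ell(A)>0$, then $\rho_n>k$.*
- *If $h_n=h$ and $A$ is of type (ii), then $\rho_n<k$.*

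**Proof.** We have $|L|^2\log(1/\epsilon)-C|L|\ge-C^2/(4\log(1/\epsilon))=o(1)$, and the left side tends to $+\infty$ if $L(a_i)\ne0$. Together with (4.1) and (4.2), this gives the first statement. In the second case, (4.1) gives $|L(a_{i,n})|=O(\epsilon_1)$, so both terms involving $L$ are $o(1)$. ∎

## 5. Degree computations

Define $D(\rho)$ for any system with $h>0$ as in Section 1. By the alternative, it is defined and homotopy invariant for nonintegral $\rho>0$.

**Lemma 5.1.** *For every system with $h>0$ and every nonintegral $\rho>0$, we have $D(\rho)=1$.*

**Proof.** First let $\rho=\frac14$. The bound in Lemma 3.1(a) is uniform for the kernels $\theta\Gamma$ with $0\le\theta\le1$. At $\theta=0$ the map is $(v,s)\mapsto(v,\,e^s\int he^v-\rho)$, which has degree one. This settles all $\rho<1$.

Now let $\rho>1$. A closed three-manifold has a unit vector field $X$. Put

$$S'(x,y)=\eta(d(x,y))\,\langle X(y),\exp_y^{-1}x\rangle .$$

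Here $\eta\ge0$ is a logarithmic cutoff, equal to one near zero, with $|r\eta'(r)|\le1/(2\rho)$. Choose its support so small that $X_x\langle X(y),\exp_y^{-1}x\rangle\ge0$ there. Then $X_xS'=1$ on the diagonal, and $X_xS'\ge-1/(2\rho)$ everywhere.

For configurations of $j\le\rho$ points, $\sum_iV_i(X)$ is uniformly bounded, because $\mathbf X\Gamma_0$ is bounded. Replacing $\Gamma$ by $\Gamma+\lambda S'$ increases this sum by at least $\lambda(j-j^2/(2\rho))\ge\lambda/2$. For large $\lambda$, the new system therefore has no zero of $V$ with at most $\rho$ points.

Deform $\Gamma$ to $\Gamma+\lambda S'$ at the fixed nonintegral mass $\rho$. Then decrease the mass to $\frac14$. Case (3.2) is excluded throughout, so $D(\rho)=1$. ∎

**Lemma 5.2.** *Suppose that $h>0$ and that the solution sets at masses $0<\rho_1<\rho_2$ are compact. For all sufficiently negative $s_0$, the difference $D(\rho_2)-D(\rho_1)$ is the total index of the fixed points of $\mathcal T_{s_0}$ with mass in $(\rho_1,\rho_2)$.*

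**Proof.** Take $s_0$ below all values of $s$ attained at masses $\rho_1$ and $\rho_2$. Put

$$\psi(v,s)=\min\Big\{\int f-\rho_1,\ \rho_2-\int f,\ s-s_0\Big\}.$$

By the alternative, the fixed points with $\psi\ge0$ form a compact set. So the degree of $(v-\mathcal T_sv,\ \psi-c)$ is independent of $c\ge0$, and it vanishes for large $c$. At $c=0$ the zero set has three disjoint compact parts. They contribute $D(\rho_1)$, $-D(\rho_2)$ and the stated index. ∎

We now localize this index. Consider any system and an open set $\Omega\Subset\mathcal C_k$. Assume that $h>0$ on all configurations in $\bar\Omega$ and that $V\ne0$ on $\partial\Omega$. For small $\eta>0$, let $O_s$ be the set of $v$ for which $e^she^v$ is within distance $\eta$ of $\{\delta_A:A\in\bar\Omega\}$, in the norm dual to Lipschitz functions.

Consider a sequence of fixed points in $\bar O_{s_n}$. Any atom of mass at least $\frac12$ of a limit measure lies near a point of a configuration in $\bar\Omega$, hence in $\{h>0\}$. By Lemma 3.1 the alternative still holds, and in case (3.2) we have $A\in\Omega$. Consequently, for very negative $s$, the fixed points in $\bar O_s$ form a compact subset of $O_s$.

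Let $\iota(\Omega)$ be their total index. The same argument shows that it is independent of small $\eta$ and very negative $s$. It is additive, and it is invariant under deformations of the system that preserve the assumptions on $\Omega$.

**Lemma 5.3.** *For the kernel $G$ and a weight $h>0$, we have $\iota(\Omega)=\deg(\nabla\mathcal F,\Omega)$.*

**Proof.** The covectors $d\log h(a_i)$ can be varied independently. By Sard's theorem and additivity, it suffices to prove the following claim for an arbitrary system: a nondegenerate zero $A$ of $V$ has $\iota=\operatorname{sign}\det DV(A)$.

*Reduction to a product.* Choose signs $\sigma_i$ with $\prod\sigma_i=\operatorname{sign}\det DV(A)$. Define a model system as follows.

- The points $a_i$ are the centres of disjoint Euclidean balls of radius three.
- $S=0$. The kernel is $-6\log|x-y|$ within each closed unit ball, and zero between distinct unit balls.
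- The weight is $\chi(x)e^{\sigma_i|x|^2}$ on the $i$th ball, and zero elsewhere. Here $\chi\ge0$ is a fixed cutoff supported in the unit ball and equal to one near zero.

In the model, $V_i=2\sigma_ix_i$ near $A$, so $\det DV(A)$ has sign $\prod\sigma_i$. Join the given system to the model by linear interpolation of the metric, $h$, $\mathcal E$ and $S$, using a common cutoff $\zeta$.

We can keep $A$ a nondegenerate zero along this path. To see this, add to $S$ a smooth kernel equal to $\delta_{ij}\,\xi_i\cdot x+x\cdot C_{ij}y$ near $(a_i,a_j)$. This changes $V_i$ by $\xi_i+\sum_jC_{ij}x_j$. We can thus impose $V(A)=0$ and make $DV(A)$ follow a path in one component of $GL(3k,\mathbb R)$, with no correction at the endpoints.

In the model, $\mathcal T_s$ factors through restriction to the closed unit balls, where it is a product map. By the commutativity and product properties of the index,

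$$\iota=\prod_i\iota_{\sigma_i},$$

where $\iota_+$ and $\iota_-$ are the two universal integers given by the one-ball models.

*Calibration.* On the round $S^3\subset\mathbb R^4$, take $\Gamma=-6\log|x-y|$ and $h=e^{x_4}$. For $k=1$ we have $V=dx_4$. Its zeros are the north pole, with negative determinant, and the south pole, with positive determinant.

For $X=\nabla x_4$ we have $\operatorname{div}X=-3x_4$ and $\mathbf X\Gamma=3(x_4+y_4)$. So (3.1) is the Kazdan–Warner identity

$$3(1-\rho)\int x_4f=\int|X|^2f>0 .$$

There are no solutions of mass one, so $D(1)=0$. Solutions concentrating at the north pole have $\rho<1$, and those concentrating at the south pole have $\rho>1$. Lemmas 5.1 and 5.2 give

$$\iota_-=D(1)-D(\tfrac12)=-1,\qquad \iota_+=D(\tfrac32)-D(1)=1.$$

This proves the claim. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** Suppose that $N$ has fewer than $k$ umbilic points. Consider solutions with $\rho_n\in[k-\frac12,k]$ and $h_n\to h>0$. If (3.2) occurs, then $A$ has $k$ distinct points, so it is not umbilic. Corollary 4.3 gives $\rho_n>k$, a contradiction.

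This proves the compactness property. It also gives $D(k)=D(k-\frac12)=1$, so a solution exists.

Conversely, let $A\in\mathcal C_k$ be umbilic. Choose a smooth path of positive weights $h_\theta$, $0\le\theta\le1$, such that in normal coordinates near each $a_i$,

$$\log h_\theta=\xi_i\cdot x+\lambda\big((1+2\theta)x_1^2-x_2^2-x_3^2\big).$$

Choose the $\xi_i$ so that $A$ is critical for $\mathcal F$. For large $\lambda$, it is nondegenerate for every $\theta$. Moreover $\ell(A)<0$ at $\theta=0$, and $\ell(A)>0$ at $\theta=1$.

By Lemma 5.3, $\iota(\Omega)=\pm1$ for a small neighbourhood $\Omega$ of $A$. For each very negative $s$, the Leray–Schauder continuation theorem gives a connected set of pairs $(\theta,v)$, with $v\in O_s$ a fixed point, which meets both $\theta=0$ and $\theta=1$. By Corollary 4.3, the mass is less than $k$ at $\theta=0$ and greater than $k$ at $\theta=1$. It therefore equals $k$ somewhere.

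Letting $s\to-\infty$ gives concentrating solutions of (1.1), with $K$ in the compact family $\{h_\theta e^{-3u_*}\}$. ∎

**Proof of Theorem C.** The critical set is compact by Section 3. A limit of points of $Z$ is umbilic with $\ell\le0$, so it lies in $Z$. By the inequality in (ii), critical points near $Z$ are umbilic, and they have $\ell<0$ by continuity. Thus $Z$ is compact and relatively open.

By Corollary 4.3, solutions concentrating at $A\in\mathcal C_k$ have $\rho_n<k$ if $A\in Z$, and $\rho_n>k$ otherwise. So the solution set at mass $k$ is compact. Also, for very negative $s$, the fixed points with mass in $(k-\frac12,k)$ are exactly those counted by $\iota(\Omega)$, where $\Omega$ isolates $Z$. Lemmas 5.1–5.3 give

$$D(k)=D(k-\tfrac12)+\iota(\Omega)=1+\deg(\nabla\mathcal F,Z).\qquad∎$$

**Proof of Corollary D.** By Theorem C, (1.1) is solvable when $\mathcal F$ has no umbilic critical point. This condition is open in $K$, because the critical set is compact locally uniformly in $h$.

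For density, embed $N$ in Euclidean space, and let $\mathcal P$ be the space of polynomials of degree at most $2k-1$. The map $\psi\mapsto(d\psi(a_i))_i$ on $\mathcal P$ is onto for every $A\in\mathcal C_k$. Hence

$$W=\{(A,\psi):\nabla\mathcal F_{he^\psi}(A)=0\}$$

is an affine bundle over $\mathcal C_k$, with $\dim W=\dim\mathcal P$. The part of $W$ over umbilic configurations has measure zero, and so does its projection to $\mathcal P$. Thus $Ke^\psi$ satisfies the condition for almost every $\psi$. ∎

**Proof of Proposition B.** Openness is clear. The condition $\ker E=\mathbb R$ is open, by upper semicontinuity of the kernel dimension of an elliptic boundary problem. It remains to make $L$ nowhere zero by a small perturbation that preserves $\kappa$ and minimality.

The divergence theorem gives

$$\kappa=\frac1{12}\int_M(R^2-3|\mathrm{Ric}|^2)-\int_N\big(R_{atbt}L^{ab}+\tfrac13\operatorname{tr}L^3\big).$$

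Let $B,B'$ be trace-free symmetric tensors on $N$, and let $\chi$ be a collar cutoff. Set

$$g_{\alpha,\beta}=g-2\alpha t\chi(t)B+\beta t^2\chi(t/\delta)B'.$$

This metric induces $\hat g$ on $N$, and its second fundamental form is the trace-free tensor $L+\alpha B$. The last term changes the curvature by a bounded amount on a layer of width $O(\delta)$. On $N$ it changes $R_{atbt}$ by $-\beta B'$. Hence

$$\kappa(\alpha,\beta)=\kappa(\alpha,0)+\beta\int_N\langle B',L+\alpha B\rangle+O(\delta), \tag{6.1}$$

with the error measured in $C^2$ near $(\alpha,\beta)=(0,0)$.

The trace-free symmetric tensors form a bundle of rank five over a three-manifold. By transversality, its nowhere-zero sections are dense, and it has two pointwise independent sections.

If $L\not\equiv0$, take $B'=L$ and fix a small $\delta$. Then $\partial_\beta\kappa(0,0)\ne0$. Take $\alpha B$ arbitrarily small with $L+\alpha B$ nowhere zero, and restore $\kappa$ by the implicit function theorem in $\beta$.

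If $L\equiv0$, note that $\partial_\alpha\kappa(0,0)$ is linear in $B$. Choose a nontrivial constant combination $B$ of the two independent sections for which it vanishes. Then $B$ is nowhere zero. Take $B'=B$ and fix a small $\delta$.

If $\partial_\beta\kappa(0,0)\neq0$, use the implicit function theorem again. Otherwise the origin is a critical point of $\kappa$, and by (6.1) its Hessian has determinant $-(\int|B|^2)^2+O(\delta)<0$. By the Morse lemma, the level set through the origin consists of two transverse curves. In either case the level set contains points arbitrarily near the origin with $\alpha\ne0$, and the corresponding metrics have no umbilic points. ∎
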